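\documentclass[11pt,reqno]{article}
\usepackage{fullpage,enumerate,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\ve}{\varepsilon}

\title{A short proof that the Loop $O(1)$ model is a factor of i.i.d.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angel, Ray and Spinka determined when the wired Loop $O(1)$ model on a unimodular random rooted graph is a factor of i.i.d. We give a short, self-contained proof of their theorem, which also removes its assumption of finite expected degree. The key idea is to sample a uniform even subgraph by tossing a coin for each edge and pushing the parity defects to infinity through increasingly sparse nets. This requires only superlinear volume growth, which we obtain by a direct count. The proof uses no results on spanning forests, amenability or indistinguishability of clusters. We also recover the corresponding theorem for the free model.
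\end{abstract}

\section{Introduction}\label{sec:intro}

The Loop $O(1)$ model is the random even subgraph that arises in the high-temperature expansion of the Ising model. Motivated by questions of Hutchcroft \cite{H20}, Angel, Ray and Spinka \cite{ARS} studied whether it can be produced from independent labels by a rule that respects the symmetries of the graph. They found a complete answer for wired boundary conditions. The purpose of this article is to give an elementary proof of their result.

Let $G=(V,E)$ be an infinite, connected, locally finite graph. To encode the external field, attach to each vertex a \textbf{stub}, that is, an edge with only one endpoint. Let $\bar E$ be the set of edges and stubs. A \textbf{configuration} is a subset $\eta\subset\bar E$, and $\partial\eta$ is the set of vertices of odd degree in $\eta$. Sets are added modulo $2$, so $\partial$ is linear. We call $\eta$ \textbf{even} if $\partial\eta=\emptyset$.

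Fix $x,y\in[0,1]$, and put $x_e=x$ for edges and $x_e=y$ for stubs. For finite $\Lambda\subset V$, let $E^\w_\Lambda$ consist of the elements of $\bar E$ with some endpoint in $\Lambda$, and $E^\f_\Lambda$ of those with all endpoints in $\Lambda$. For $\#\in\{\w,\f\}$ define a probability measure by
\[
\bP^\#_\Lambda(\eta)\propto \mathbf 1_{\{\partial\eta\cap\Lambda=\emptyset\}}\prod_{e\in\eta}x_e,\qquad \eta\subset E^\#_\Lambda .
\]
The weak limits as $\Lambda\uparrow V$ are the \textbf{wired} and \textbf{free Loop $O(1)$ measures}, $\bP^\w_{G,x,y}$ and $\bP^\f_{G,x,y}$. Their existence is known \cite{ADS,ARS} and also follows from the proof of Proposition~\ref{prop:FK}.

A process on a random rooted graph $(G,\rho)$ is a \textbf{graph factor of i.i.d.} if it can be computed from $G$ and i.i.d.\ labels by a measurable rule that commutes with isomorphisms and ignores the root. Our main result is a new proof of the following theorem. It is \cite[Theorem 1.1]{ARS}, where $\E\deg\rho<\infty$ is also assumed.

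\begin{thm}\label{thm:wired}
Let $(G,\rho)$ be a unimodular random rooted graph, let $x,y\in[0,1]$, and let $\eta$ have conditional law $\bP^\w_{G,x,y}$ given $(G,\rho)$.
\begin{itemize}
\item For $(x,y)\ne(1,0)$, the process $\eta$ is a graph factor of i.i.d.
\item For $(x,y)=(1,0)$, it is a graph factor of i.i.d.\ if and only if $\P(G\text{ is two-ended})=0$.
\end{itemize}
\end{thm}

With a little more work we obtain the result for the free measure, \cite[Theorem 1.2]{ARS}. Its statement needs three definitions. A unimodular graph is \textbf{invariantly amenable} if it has jointly unimodular percolations with finite clusters for which the expected number of edges at $\rho$ leaving the cluster of $\rho$ is arbitrarily small. (By mass transport, this number is the expected ratio of edge boundary to volume of that cluster.) A cycle in a graph is \textbf{geodesic} if distances along it agree with distances in the graph. A \textbf{planar map} is a graph embedded in a simply connected open subset of the plane so that each compact part of this subset meets finitely many edges and vertices, up to orientation-preserving homeomorphism.

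\begin{thm}\label{thm:free}
Let $(G,\rho)$ be a unimodular random rooted graph and let $x,y\in[0,1]$. A sample of $\bP^\f_{G,x,y}$ is a graph factor of i.i.d.\ under any one of the following assumptions:
\begin{enumerate}[a.]
\item $y>0$.
\item $(G,\rho)$ is invariantly amenable and $\E\deg\rho<\infty$.
\item Almost surely, each vertex lies on finitely many geodesic cycles of the free FK-Ising configuration with parameter $2x/(1+x)$ and no field.
\end{enumerate}
On a unimodular planar map the conclusion always holds, with a rule that may use the embedding.
\end{thm}

Both here and in \cite{ARS}, the model is sampled as a uniform even subgraph of an FK-Ising configuration, and the latter is known to be a factor \cite{HJL,HS}. The difficulty lies in sampling the even subgraph of an infinite cluster. In \cite{ARS} this is done with a spanning forest of one-ended trees. Transient clusters are treated with the wired uniform spanning forest, which requires a transfinite cycle-popping argument and the one-endedness theorem of \cite{BLPS,AL,H16}. Recurrent clusters require a theorem of Tim\'ar \cite{T19}, and two-ended clusters are excluded using indistinguishability \cite{AL}.

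There are other ways to obtain the forest. In the recurrent case one can combine \cite{T23a} and \cite{EH}. In all cases one can appeal to Conley, Gaboriau, Marks and Tucker-Drob \cite[Theorem 2.1]{CGMT}, whose proof relies on the Kaimanovich--Elek characterization of hyperfiniteness. Each of these routes rests on a substantial theorem about forests.

We replace all of these inputs by two short arguments. Lemma~\ref{lem:growth} shows that infinite clusters which are not two-ended grow superlinearly. Proposition~\ref{prop:UEG} shows that superlinear growth leaves enough room to move every parity defect to infinity. Adding edges preserves a lower bound on growth, so we never have to rule out two-ended FK-Ising clusters.

Both arguments have close predecessors. The idea of joining sparser and sparser nets by paths and applying Borel--Cantelli comes from \cite[Theorem 2.6]{CGMT}. It is carried out there under superquadratic growth, and the sufficiency of superlinear growth is noted without proof (see the account in \cite[Section 2]{BKS}). The relation between linear growth and two ends appears in work of Benjamini and Hutchcroft \cite{BH} and of Bowen, Kun and Sabok \cite{BKS}, whose proof uses the forest theorem. Proving the growth bound directly is what allows us to do without that theorem. Section~\ref{sec:background} consists of known material, with proofs included. The parity obstruction on two-ended graphs, and the use of geodesic cycles and faces in the free case, are taken from \cite{ARS}.

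\paragraph{Organization.}
Section~\ref{sec:background} sets up notation and reduces the problem to uniform even subgraphs. Section~\ref{sec:UEG} contains the two main arguments. Theorems~\ref{thm:wired} and~\ref{thm:free} are deduced in Section~\ref{sec:loop}, and Section~\ref{sec:open} discusses what the method leaves open.

\section{Background}\label{sec:background}

\subsection{Factors and clusters}

From now on, \textbf{factor} means graph factor of i.i.d. A uniform label can be split into countably many independent ones, so every step of a construction may use fresh labels. Choices among finitely many objects are made by comparing labels. An edge can borrow an independent label from its endpoint of smaller label. The same goes for the members of any factor family of finite subgraphs with finitely many members at each vertex.

Given a configuration $\omega$, its \textbf{clusters} are the components of $(V,\omega\cap E)$. Distances, balls $B(v,r)$ and spheres $S(v,r)$ always refer to this graph.

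The \textbf{number of ends} of a cluster is the supremum of the number of infinite components left after deleting finitely many vertices. In a two-ended cluster, a \textbf{half} is an infinite vertex set with infinite complement and finite edge boundary. Two halves divide the cluster into four sets with finite boundary, at most two of which are infinite. Hence, up to finite sets, any two halves are equal or complementary.

\subsection{Unimodular random graphs}

A random rooted graph is \textbf{unimodular} if it obeys the mass transport principle: for any measurable, isomorphism-invariant rule for sending nonnegative mass between vertices, the root sends and receives the same expected mass. The principle remains valid for rules that use i.i.d.\ labels \cite{AL}. Throughout, $(G,\rho)$ is unimodular, and $\mu(A):=\P(\rho\in A)$ is the \textbf{density} of a factor set $A\subset V$. A set of density zero is almost surely empty, as one sees by sending unit mass from each of its points to every vertex.

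Let $\omega$ and $A\subset V$ be factors. In each cluster that meets $A$, let every vertex outside $A$ point to a neighbour that is closer to $A$. Following the pointers from $v$ gives a shortest path to $A$, which we call the \textbf{route} from $v$ to $A$. The \textbf{cell} of $a\in A$ is the connected set of vertices whose routes end at $a$.

\begin{lemma}\label{lem:cells}
Almost surely, the following hold.
\begin{enumerate}[a.]
\item Every cell is finite.
\item In a cluster that meets $A$, every infinite vertex set with finite edge boundary contains infinitely many points of $A$.
\item Every infinite cluster has one, two or infinitely many ends.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), send unit mass from each vertex to the end of its route. The expected mass received is at most $1$. A set as in (b) therefore meets infinitely many cells, and it contains all but finitely many of those it meets.

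For (c), suppose a cluster has $k$ ends, where $3\le k<\infty$. For some $R$ it contains a vertex $v$ such that deleting $B(v,R)$ leaves $k$ infinite components. By (b) it contains infinitely many such vertices. Deleting two disjoint such balls leaves at least $2(k-1)>k$ infinite components, a contradiction.
\end{proof}

\subsection{The coupling with the FK-Ising model}

For a configuration $\omega$, let $\cE^\w(\omega)$ be the compact group of its even subsets. Let $\cE^\f(\omega)$ be the closure, in the product topology, of the subgroup of finite even subsets. A Haar-distributed element of these groups is called a \textbf{wired}, respectively \textbf{free}, \textbf{uniform even subgraph} of $\omega$; see \cite{GJ,HKK} for this point of view.

The next proposition combines the coupling of \cite{GJ,ADTW}, coupling from the past \cite{PW} as used in \cite{HJL,HS}, and the projection argument of \cite[Section 3]{ARS}. Put $p_e:=2x_e/(1+x_e)\ge x_e$.

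\begin{prop}\label{prop:FK}
For each $\#\in\{\w,\f\}$ there is a factor $\omega\subset\bar E$, the FK-Ising configuration, with the following properties given $(G,\rho)$.
\begin{enumerate}[a.]
\item Given the rest of $\omega$, the probability that $e\in\omega$ lies in $[x_e,p_e]$.
\item A Haar-distributed element of $\cE^\#(\omega)$ has law $\bP^\#_{G,x,y}$ after averaging over $\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
We drop the superscript $\#$. For $\omega\subset E_\Lambda$, let $\cE_\Lambda(\omega):=\{\eta\subset\omega:\partial\eta\cap\Lambda=\emptyset\}$. Choose a pair $(\eta,\omega)$ with $\eta\in\cE_\Lambda(\omega)$, with probability proportional to
\[
\prod_{e\in\omega}x_e\prod_{e\in E_\Lambda\setminus\omega}(1-x_e).
\]
Summing over $\omega$ shows that $\eta$ has law $\bP_\Lambda$. Given $\omega$, it is uniform in $\cE_\Lambda(\omega)$. Let $\phi_\Lambda$ be the law of $\omega$. Adding $e$ to $\omega$ doubles $|\cE_\Lambda(\omega)|$ if $e$ belongs to some member of $\cE_\Lambda(\omega\cup\{e\})$, and otherwise leaves it unchanged. Given the rest of $\omega$, the probability that $e\in\omega$ is thus $p_e$ in the first case and $x_e$ in the second. These are the conditional probabilities that characterize the FK-Ising measure.

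For $\Lambda\subset\Lambda'$, $\omega\subset E_\Lambda$ and $\omega'\subset E_{\Lambda'}$, the definitions give
\begin{equation}\label{eq:mono}
\begin{aligned}
&\text{wired:}&\omega'\cap E_\Lambda\subset\omega&\implies\{\eta\cap E_\Lambda:\eta\in\cE_{\Lambda'}(\omega')\}\subset\cE_\Lambda(\omega),\\
&\text{free:}&\omega\subset\omega'&\implies\cE_\Lambda(\omega)\subset\cE_{\Lambda'}(\omega').
\end{aligned}
\end{equation}
Give each $e\in\bar E$ an independent rate-one Poisson clock on $(-\infty,0]$, whose rings carry independent uniform marks. For each $\Lambda$, start from the full configuration $E_\Lambda$ at time $-t$. When $e\in E_\Lambda$ rings, let it be present if and only if the mark is below the conditional probability just computed. By \eqref{eq:mono}, these updates preserve the inclusions on its left side. Taking $\Lambda'=\Lambda$, the state at time $0$ decreases as $t\to\infty$. Its limit $\omega_\Lambda$ has law $\phi_\Lambda$, by convergence of finite Markov chains. Taking $\Lambda'\supset\Lambda$, each coordinate of $\omega_\Lambda$ is decreasing in $\Lambda$ in the wired case and increasing in the free case. So $\omega:=\lim_{\Lambda\uparrow V}\omega_\Lambda$ exists and does not depend on the exhaustion, and is therefore a factor. The bounds in (a) pass to the limit by testing against cylinder events.

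For (b), fix a finite $F\subset\bar E$. For $\Lambda$ with $F\subset E_\Lambda$, let $\Gamma_\Lambda$ and $\Gamma$ be the images of $\cE_\Lambda(\omega_\Lambda)$ and $\cE(\omega)$ under $\eta\mapsto\eta\cap F$. In the wired case $\Gamma_\Lambda$ decreases to $\Gamma$, by \eqref{eq:mono} and compactness. In the free case it increases to $\Gamma$, since each finite even subset of $\omega$ eventually lies in $\omega_\Lambda$. These groups are finite, so $\Gamma_\Lambda=\Gamma$ eventually. Haar measure projects to the uniform measure on the image, and (b) follows by bounded convergence.
\end{proof}

\section{Sampling uniform even subgraphs}\label{sec:UEG}

In this section $\omega$ is any factor configuration. We say that a factor set $U\subset V$ \textbf{grows superlinearly} if there is a deterministic sequence $r_k\to\infty$ such that
\begin{equation}\label{eq:growth}
|B(\rho,r_k)|/r_k\to\infty\qquad\text{almost surely on the event }\{\rho\in U\}.
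\end{equation}

\subsection{Volume growth}

\begin{lemma}\label{lem:growth}
The union of the infinite clusters that are not two-ended grows superlinearly.
\end{lemma}

\begin{proof}
In a cluster with infinitely many ends, $|S(v,r)|\to\infty$, since this sphere meets each infinite component of the complement of $B(v,r-1)$. By Lemma~\ref{lem:cells}(c), it remains to treat the union $O$ of the one-ended clusters. Fix an integer $M\ge1$ and put
\[
D_r:=\{a\in O:|B(a,2r)|\le Mr\}.
\]
It suffices to show that $\mu(D_r)\to0$ for every $M$, since convergence in probability gives almost sure convergence along a subsequence.

Let $N_R$ be the set of $v\in O$ for which there are a geodesic ray $(v_0,v_1,\dots)$ and an index $i\ge R$ with $v=v_i$ and $|S(v_0,i)|\le2M$. We claim that $N_R\downarrow\emptyset$ as $R\to\infty$. Fix $v\in O$ and $k\ge0$. For some $\ell>k$, the sphere $S(v,\ell)$ lies in the unique infinite component of the complement of $B(v,k)$. Then, for some $m$, any two points of this sphere are joined by a path in the annulus $B(v,m)\setminus B(v,k)$. If $v=v_i$ on a geodesic ray and $i\ge\ell$, this applies to $v_{i-\ell}$ and $v_{i+\ell}$. A path between these two vertices must cross $S(v_0,i)$, so $S(v_0,i)$ meets the annulus. Repeating with $m$ in place of $k$, we find $2M+1$ disjoint annuli, all met by $S(v_0,i)$ once $i$ exceeds a bound depending only on $v$ and $M$. This proves the claim.

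Now let $a\in D_r$ and take a geodesic ray from $a$. At most $r/2$ of the spheres $S(a,1),\dots,S(a,r)$ have more than $2M$ points. Hence at least $r/2-R$ vertices of the ray lie in $N_R\cap B(a,r)$. Let each $a\in D_r$ send unit mass to each vertex of $N_R\cap B(a,r)$. If a vertex receives mass from $a$, then all its senders lie in $B(a,2r)$, so it receives at most $Mr$. Therefore
\[
(r/2-R)\,\mu(D_r)\le Mr\,\mu(N_R).
\]
Let $r\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Moving the parity defects to infinity}

\begin{prop}\label{prop:UEG}
Let $I$ be the union of the infinite clusters that contain no stub of $\omega$. If $I$ grows superlinearly, then a wired uniform even subgraph of $\omega$ can be sampled as a factor.
\end{prop}

\begin{proof}
We will construct, as a factor, sets $\gamma_v\subset\omega$ for $v\in V$ such that
\begin{itemize}
\item each element of $\omega$ belongs to finitely many $\gamma_v$;
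\item $\partial\gamma_v=\{v\}$, except in a finite cluster $K$ without stubs, where $\partial\gamma_v=\{v\}+\{o_K\}$ for a chosen vertex $o_K\in K$.
\end{itemize}
This suffices. Indeed, let $\xi\subset\omega$ be given by fresh independent fair coins, and set
\begin{equation}\label{eq:eta}
\eta:=\xi+\sum_{v\in\partial\xi}\gamma_v .
\end{equation}
A finite cluster without stubs contains an even number of points of $\partial\xi$, so the terms $\{o_K\}$ cancel and $\partial\eta=\emptyset$. Adding a fixed $\zeta\in\cE^\w(\omega)$ to $\xi$ preserves the law of $\xi$ and adds $\zeta$ to $\eta$. Thus, given $\omega$, the law of $\eta$ is the Haar measure on $\cE^\w(\omega)$.

For $v\notin I$, let $\gamma_v$ be the route from $v$ to the set consisting of the vertices $o_K$ and the vertices with a stub in $\omega$. If the route ends at a stub, include that stub. By Lemma~\ref{lem:cells}(a), each element of $\omega$ is used finitely often. For $v\in I$ we proceed in three steps.

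\medskip\noindent\emph{Step 1: sparse nets.}
Fix $n\ge1$ and put $\ve=2^{-n}$. By \eqref{eq:growth}, there is an $r\ge1$ for which
\[
T:=\{v\in I:|B(v,r)|<r/\ve\}
\]
has density at most $\ve$. Put $s_n:=4r$, and let $A_n$ be a maximal subset of $I$ with pairwise distances greater than $s_n$. Every vertex of $I$ is then within distance $s_n$ of $A_n$. We obtain $A_n$ as a factor by Luby's procedure \cite{Luby}: in successive rounds with fresh labels, select $v$ if it has the least label in $B(v,s_n)$ and this ball contains no vertex selected earlier. Each vertex has the least label in its ball in some round, so the resulting set is maximal.

For $a\in A_n$, either $B(a,r)\subset T$ or $|B(a,2r)|\ge r/\ve$. In both cases
\[
|T\cap B(a,2r)|+\ve|B(a,2r)|\ge r.
\]
The balls $B(a,2r)$ are disjoint, so mass transport gives $r\mu(A_n)\le\mu(T)+\ve$. That is,
\begin{equation}\label{eq:net}
s_n\,\mu(A_n)\le 8\cdot2^{-n}.
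\end{equation}
We also set $A_0:=I$ and $s_0:=0$.

\medskip\noindent\emph{Step 2: from one net to the next.}
To each $a\in A_n$ we assign a walk, its \textbf{$n$-hop}. If $a$ is within distance $s_n+1$ of $A_{n+1}$, the hop is the route from $a$ to $A_{n+1}$. Otherwise, it follows this route for $s_n+1$ steps and then takes the route to $A_n$, which has at most $s_n$ steps. In the second case the hop ends at a point of $A_n$ that is strictly closer to $A_{n+1}$ than $a$ is. So from any point of $A_n$, at most $s_{n+1}+1$ successive $n$-hops lead to $A_{n+1}$.

Each $n$-hop has at most $2s_n+1$ steps, however large $s_{n+1}$ may be. If $H_n\supset A_n$ is the set of vertices on $n$-hops, mass transport gives
\[
\mu(H_n)\le(2s_n+2)\mu(A_n).
\]
This is summable by \eqref{eq:net}. By Borel--Cantelli, the set of vertices lying in infinitely many $H_n$ has density zero, so it is almost surely empty.

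\medskip\noindent\emph{Step 3: walks to infinity.}
From $v\in I=A_0$, walk to $A_1$ by $0$-hops, then to $A_2$ by $1$-hops, and so on. This walk meets every $H_n$, so it is infinite. Fix a vertex $u$, and choose $N$ such that $u\notin H_n$ for all $n>N$. Each of our walks can visit $u$ only during its first
\[
L:=\sum_{n=0}^N(s_{n+1}+1)(2s_n+1)
\]
steps, and then it must have started in $B(u,L)$. Hence the total number of visits to $u$, by all the walks together, is finite. Let $\gamma_v$ be the set of edges that the walk from $v$ crosses an odd number of times. Then $\partial\gamma_v=\{v\}$, and each edge lies in finitely many $\gamma_v$.
\end{proof}

\section{The Loop $O(1)$ model as a factor of i.i.d.}\label{sec:loop}

By Proposition~\ref{prop:FK}, the positive assertions of both theorems follow once we sample the appropriate uniform even subgraph of the FK-Ising configuration $\omega$ as a factor.

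\subsection{The wired case}

\begin{proof}[Proof of Theorem~\ref{thm:wired}]
We check the hypothesis of Proposition~\ref{prop:UEG}.

Suppose $y>0$. By Proposition~\ref{prop:FK}(a), given $\omega\cap E$, any $k$ specified stubs are all absent with probability at most $(1-y)^k$. So $I$ is almost surely empty.

Suppose $y=0$ and $x<1$. Take $(r_k)$ from Lemma~\ref{lem:growth}. We must show that $|B(\rho,r_k)|/r_k\to\infty$ also when the cluster of $\rho$ is two-ended. Given $(G,\rho)$ and a finite $F\subset E$, the law of $\omega\setminus F$ is absolutely continuous with respect to that of $\omega$, because $p_e<1$. So almost surely, the required divergence holds in $\omega\setminus F$ for every finite $F$ that makes the cluster of $\rho$ one-ended. In a two-ended cluster, the edge boundary of a connected half containing $\rho$ is such an $F$. Balls in $\omega$ contain those in $\omega\setminus F$, so we are done.

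Suppose $(x,y)=(1,0)$, so that $\omega=E$. If $G$ is almost surely not two-ended, Lemma~\ref{lem:growth} applies directly.

\medskip
For the converse, suppose that $(x,y)=(1,0)$, that $\eta$ is a factor, and that $G$ is two-ended with positive probability. Work on this event and condition on $G$. Let $X$ be the parity of the number of edges of $\eta$ leaving a half. Since $\eta$ is even, moving one vertex into or out of the half does not change $X$. Hence $X$ does not depend on the half. Adding to $\eta$ a bi-infinite path joining the two ends preserves Haar measure and flips $X$, so $X$ is a fair bit.

Let $W_R$ be the set of vertices $v$ such that some $\{0,1\}$-valued function of the labels in $B(v,R)$ equals $X$ with probability greater than $0.9$. This set is an equivariant function of $G$. By martingale convergence it is nonempty for some $R$, and then it is infinite by Lemma~\ref{lem:cells}(b). Two of its points at distance greater than $2R$ give independent bits $Y,Y'$, each equal to $X$ with probability greater than $0.9$. Thus $\P(Y\ne Y')<0.2$. But $Y$ and $Y'$ are independent with means in $(0.4,0.6)$, so $\P(Y\ne Y')>0.4$. This is a contradiction.
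\end{proof}

\subsection{The free case}

Two further lemmas are needed for Theorem~\ref{thm:free}. The first is a form of the criteria in \cite[Section 3.2]{ARS}. We write $\omega-\Lambda$ for $\omega$ with the vertices of $\Lambda$ deleted.

\begin{lemma}\label{lem:equal}
We have $\cE^\f(\omega)=\cE^\w(\omega)$ in each of the following cases.
\begin{enumerate}[a.]
\item For every finite $\Lambda$, each infinite component of $\omega-\Lambda$ contains a stub.
\item $\omega$ has no stubs and all its infinite clusters are one-ended.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta\in\cE^\w(\omega)$ and let $\Lambda$ be finite. Enlarge $\Lambda$ by the finitely many finite components of $\omega-\Lambda$ adjacent to it in $\omega$. The odd vertices of the finite set $\eta':=\eta\cap E^\w_\Lambda$ then lie in infinite components of $\omega-\Lambda$. In case (a), add to $\eta'$, for each odd vertex, a path in $\omega-\Lambda$ that starts there and ends with a stub. In case (b), each cluster has an even number of odd vertices, all in one component of $\omega-\Lambda$, so we can add paths in this component that pair them up. Either way we get a finite even subset of $\omega$ that agrees with $\eta$ on $E^\w_\Lambda$.
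\end{proof}

\begin{lemma}\label{lem:geodesic}
Almost surely, each vertex in a two-ended cluster of a factor configuration lies on finitely many geodesic cycles.
\end{lemma}

\begin{proof}
Let $v$ be such a vertex. Choose $R$ such that deleting $B(v,R)$ leaves two infinite components $C_1,C_2$. By Lemma~\ref{lem:cells}(b), each $C_j$ contains a ball $B_j$ of radius $R$ whose deletion also leaves two infinite components. One of these contains $v$ and $C_{3-j}$. The other is a half disjoint from $C_{3-j}$, so it contains all but finitely many vertices of $C_j$.

Thus, for all but finitely many $u$ in the cluster, some $B_j$ separates $u$ from $v$ and is at distance greater than $R$ from both. A cycle through $u$ and $v$ then contains two vertices of $B_j$ that divide it into arcs of length greater than $2R$. Such a cycle is not geodesic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
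Let $\omega$ be the free FK-Ising configuration.

\medskip\noindent\textbf{Case (a).}
The bound $(1-y)^k$ used in the wired case shows that Lemma~\ref{lem:equal}(a) applies almost surely and that $I=\emptyset$. We conclude by Proposition~\ref{prop:UEG}.

\medskip
From now on we may assume $y=0$, so $\omega$ has no stubs. Suppose we have a factor family of finite even subsets of $\omega$ whose span contains all cycles, with finitely many members at each vertex. Keep each member independently with probability $1/2$ and take the sum. The result lies in $\cE^\f(\omega)$ and its law is invariant under a dense subgroup, so it is a free uniform even subgraph. Hence it suffices to find such a family.

\medskip\noindent\textbf{Case (c).}
Take the geodesic cycles. A cycle that is not geodesic has a shortcut, so it is the sum of two shorter closed walks, and hence a sum of shorter cycles. By induction on length, the geodesic cycles span all cycles.

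\medskip\noindent\textbf{Case (b).}
Here we use one standard fact: an invariantly amenable unimodular graph with finite expected degree has at most two ends almost surely \cite[Theorem 8.9]{AL}. The cluster of $\rho$ in $\omega$ is unimodular. It is also invariantly amenable: sample the percolations in the definition independently of $\omega$ given $(G,\rho)$, and keep the edges of $\omega$ with both endpoints in the same finite cluster. So all clusters of $\omega$ have at most two ends.

The group $\cE^\f(\omega)$ is a product over clusters. On the two-ended clusters, use the geodesic cycles, as Lemma~\ref{lem:geodesic} permits. To the rest of $\omega$, apply Lemma~\ref{lem:equal}(b), Lemma~\ref{lem:growth} and Proposition~\ref{prop:UEG}.

\medskip\noindent\textbf{Planar maps.}
For each face of $\omega$ with compact closure in the surface, take the set of edges having that face on exactly one side. These sets are finite and even, and each edge lies in at most two of them. Since the surface is simply connected, a cycle encloses finitely many faces, and it is the sum of the corresponding sets.
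\end{proof}

\section{Perspectives}\label{sec:open}

Formula \eqref{eq:eta} is suited to the wired measure because it does not matter which end a defect is sent to. For the free measure it does matter, since in the absence of stubs every finite edge cut must be crossed an even number of times. Our argument therefore does not settle the following problem from \cite{H20,ARS}.

\begin{question}
Is the free Loop $O(1)$ model with $y=0$ a graph factor of i.i.d.\ on every unimodular random rooted graph?
\end{question}

The proof of case (b) handles all clusters with at most two ends, so only those with infinitely many ends remain. Tim\'ar \cite{T23b} showed that assumption (c) of Theorem~\ref{thm:free} can fail, and gave a positive answer for Cayley graphs of finitely presented groups when $x$ is close to $1$.

\begin{thebibliography}{99}
\small

\bibitem{ADS} M. Aizenman, H. Duminil-Copin and V. Sidoravicius, \emph{Random currents and continuity of Ising model's spontaneous magnetization}, Comm. Math. Phys. 334 (2015), 719--742.

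\bibitem{ADTW} M. Aizenman, H. Duminil-Copin, V. Tassion and S. Warzel, \emph{Emergent planarity in two-dimensional Ising models with finite-range interactions}, Invent. Math. 216 (2019), 661--743.

\bibitem{AL} D. Aldous and R. Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. 12 (2007), 1454--1508.

\bibitem{ARS} O. Angel, G. Ray and Y. Spinka, \emph{Uniform even subgraphs and graphical representations of Ising as factors of i.i.d.}, arXiv:2112.03228.

\bibitem{BH} I. Benjamini and T. Hutchcroft, \emph{Large, lengthy graphs look locally like lines}, arXiv:1905.00316.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, \emph{Uniform spanning forests}, Ann. Probab. 29 (2001), 1--65.

\bibitem{BKS} M. Bowen, G. Kun and M. Sabok, \emph{Perfect matchings in hyperfinite graphings}, arXiv:2106.01988.

\bibitem{CGMT} C. T. Conley, D. Gaboriau, A. S. Marks and R. D. Tucker-Drob, \emph{One-ended spanning subforests and treeability of groups}, arXiv:2104.07431.

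\bibitem{EH} D. van Engelenburg and T. Hutchcroft, \emph{The number of ends in the uniform spanning tree for recurrent unimodular random graphs}, arXiv:2301.03875.

\bibitem{GJ} G. Grimmett and S. Janson, \emph{Random even graphs}, Electron. J. Combin. 16 (2009); arXiv:0709.3039.

\bibitem{HJL} O. H\"aggstr\"om, J. Jonasson and R. Lyons, \emph{Coupling and Bernoullicity in random-cluster and Potts models}, Bernoulli 8 (2002), 275--294.

\bibitem{HKK} U. T. Hansen, B. Kj{\ae}r and F. R. Klausen, \emph{The uniform even subgraph and its connection to phase transitions of mathematical physics models}, arXiv preprint (2023).

\bibitem{HS} M. Harel and Y. Spinka, \emph{Finitary codings for the random-cluster model and other infinite-range monotone models}, Electron. J. Probab. 27 (2022), 1--32.

\bibitem{H16} T. Hutchcroft, \emph{Wired cycle-breaking dynamics for uniform spanning forests}, Ann. Probab. 44 (2016), 3879--3892.

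\bibitem{H20} T. Hutchcroft, \emph{Continuity of the Ising phase transition on nonamenable groups}, arXiv:2007.15625.

\bibitem{Luby} M. Luby, \emph{A simple parallel algorithm for the maximal independent set problem}, SIAM J. Comput. 15 (1986), 1036--1053.

\bibitem{PW} J. G. Propp and D. B. Wilson, \emph{Exact sampling with coupled Markov chains and applications to statistical mechanics}, Random Structures Algorithms 9 (1996), 223--252.

\bibitem{T19} \'A. Tim\'ar, \emph{One-ended spanning trees in amenable unimodular graphs}, Electron. Commun. Probab. 24 (2019); arXiv:1805.10690.

\bibitem{T23a} \'A. Tim\'ar, \emph{Factor of iid's through stochastic domination}, arXiv:2306.15120.

\bibitem{T23b} \'A. Tim\'ar, \emph{On invariant generating sets for the cycle space}, arXiv:2306.15119.

\end{thebibliography}
\end{document}
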